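\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\eop}{\hfill$\Box$\vskip2mm}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large A short proof of Uchiyama's asymptotic formula\\[1mm]
for the first passage time densities of Bessel diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip4mm

\begin{abstract}
Uchiyama determined the asymptotic form, uniform in the starting point $x>a$,
of the density of the time at which a Bessel process of order $\nu\ge0$ first
reaches $a>0$. We prove his theorem in full from a single inversion integral,
taken along one of two vertical lines according as $x/\sqrt t$ is large or
bounded. On either line the result follows by dominated convergence, and one
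argument serves for all orders. Only the Laplace transform of the passage time
and textbook facts on Bessel functions are assumed.\footnote{{\it key words}:
Bessel process, hitting time density, uniform asymptotics, saddle point, Weber
transform}
\end{abstract}

\section{Introduction and main result}

Let $\sigma_a$ be the time at which a Bessel process of order $\nu$, started at
$x>a$, first reaches $a>0$. Its Laplace transform is explicit, but its density
is not elementary in general. From a representation found in \cite{BR},
Byczkowski, Ma\l ecki and Ryznar \cite{BMR} obtained sharp two-sided bounds for
the density, as well as its asymptotic form when $x/t$ tends to infinity or (for
$\nu\ne0$) to a positive constant. Hamana and Matsumoto \cite{HM} studied its
behavior as $t\to\infty$ with $x$ fixed. For fixed $x$ there are also finer
expansions of the tail of $\sigma_a$ (\cite{HKS}, \cite{Ch}). The asymptotic form
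valid uniformly in $x>a$ is due to Uchiyama \cite{U}, whose proof is the only
complete one we know of. The purpose of this note is to give a much shorter one.

The process has the generator
$\frac12\frac{d^2}{dx^2}+\frac{2\nu+1}{2x}\frac{d}{dx}$. We write $E_x$ for the
expectation when it starts at $x$, and $q(x,t;a)$ for the continuous density of
$\sigma_a$ (defective if $\nu>0$). Fix $\nu\ge0$ and put
$$
p_t(x)=(2\pi t)^{-\nu-1}e^{-x^2/2t},\qquad
\Lambda_\nu(y)=\frac{(2\pi)^{\nu+1}}{2y^\nu K_\nu(y)}\quad(y>0),
$$
where $K_\nu$ is Macdonald's function. The following is the main result
(Theorem 2) of \cite{U}.

\begin{Thm}[Uchiyama]\label{main}
As $t\to\infty$, uniformly for $x>a$,
\begin{equation}\label{R1}
q(x,t;a)=a^{2\nu}\Lambda_\nu\Big(\frac{ax}{t}\Big)\,p_t(x)
\Big[1-\Big(\frac ax\Big)^{2\nu}\Big](1+o(1))
\end{equation}
if $\nu>0$, and
\begin{equation}\label{R2}
q(x,t;a)=p_t(x)(1+o(1))\times
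\begin{cases}
\dfrac{4\pi\log(x/a)}{(\log t)^2}&(x\le\sqrt t\,),\\[4mm]
\Lambda_0(ax/t)&(x>\sqrt t\,)
\end{cases}
\end{equation}
if $\nu=0$. With the extra factor $e^{-a^2/2t}$ on the right, both formulae are
also valid as $x\to\infty$, uniformly for $t>0$.
\end{Thm}

Our only probabilistic input is the classical formula (\cite{K}, \cite{GS})
\begin{equation}\label{LT}
E_x[e^{-\lambda\sigma_a};\,\sigma_a<\infty]
=\Big(\frac ax\Big)^{\nu}\,
\frac{K_\nu(x\sqrt{2\lambda})}{K_\nu(a\sqrt{2\lambda})}\qquad(\lambda>0).
\end{equation}
In Section 2 we invert it along an arbitrary line $\Re z=v\ge0$ in the variable
$z=\sqrt{2\lambda}$. In Section 3 we choose $v$ in each of the two cases
$$
{\rm (i)}~~x/\sqrt t\to\infty;\qquad\qquad
{\rm (ii)}~~x/\sqrt t~\mbox{ remains bounded}.
$$
In case (i) the line passes through the saddle point of the exponential factor,
and the integral becomes a Gaussian mean of a function that tends to 1. In case
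(ii) we take $v=0$. The integrand is then an eigenfunction of the generator, and
it is dominated by the scale function. This bound gives uniformity down to $x=a$.

\vskip2mm\noindent
{\sc Remark 1.}~(a) The proof in \cite{U} uses a different method in each of
three regions. For $x<\sqrt t$ it works with series expansions, separately for
integer and non-integer $\nu$, and relies on \cite{U0} for $\nu=0$. For
$\sqrt t<x\le Mt$ it splits the process into two independent ones, and combines
the estimates from the first region with the parabolic Harnack inequality and a
convolution equation. For $x/t\to\infty$ it quotes Lemma 4 of \cite{BMR}, which
rests on \cite{BR}. None of this is needed here. In parts of the range those
methods also give error terms, which are not part of Theorem \ref{main} and
which we do not reprove.

(b) Our tools are classical, and what we add is the observation that together
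they give the whole theorem. The choice of $v$ in (i) is the usual saddle point
method. Taking $v=0$ amounts to folding the inversion contour around the negative
$\lambda$-axis, as is also done in Section 2 of \cite{U}. The resulting formula
(\ref{Weber}) is known. For $\nu=0$ it belongs to the theory of heat conduction
(\cite{CJ}, \S13.5). In integrated form it is used for fixed $x$ in \cite{HKS}
and \cite{Ch}, the latter deducing it from a representation due to Ismail. It is
also the Fourier--Bessel representation that is mentioned, and set aside, in the
introduction of \cite{U}. The bound in Lemma \ref{psi} comes from Sonin's
monotonicity argument (\cite{Sz}, \S7.31), applied after Doob's transformation by
the scale function.
\vskip2mm

Since $q(x,t;a)=a^{-2}q(x/a,t/a^2;1)$, and $\log(t/a^2)\sim\log t$ as
$t\to\infty$, it is enough to treat $a=1$. We do so from now on and write
$q(x,t)$ for $q(x,t;1)$. Here $f\sim g$ means $f/g\to1$; also
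$b\vee c=\max\{b,c\}$, and powers and logarithms take their principal values.
Negative orders need no separate discussion: (\ref{LT}) holds for them too and
$K_{-\nu}=K_\nu$, so the density for the order $-\nu$ is $(x/a)^{2\nu}$ times
that for the order $\nu$.

\section{The inversion integral}

Let $H=\{z\ne0:\Re z\ge0\}$. The function $K_\nu$ has no zeros in $H$
(\cite{W}, p.~511). The other facts on Bessel functions that we use are all in
Chapter 10 of \cite{NIST}. Uniformly in $H$,
\begin{equation}\label{Kinf}
K_\nu(z)=\sqrt{\pi/2z}\;e^{-z}\big(1+O(1/|z|)\big)\qquad(z\to\infty),
\end{equation}
\begin{equation}\label{Kzero}
K_\nu(z)\sim2^{\nu-1}\Gamma(\nu)z^{-\nu}~~(\nu>0),\qquad
K_0(z)\sim-\log z\qquad(z\to0).
\end{equation}
Put
$$h(z)=e^zK_\nu(z).$$
For $y>0$ we have $h(y)=\int_0^\infty e^{-y(\cosh\tau-1)}\cosh(\nu\tau)\,d\tau$,
so $h$ is positive and decreasing on $(0,\infty)$.

\begin{Lem}\label{lip}
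There is a constant $N$, depending only on $\nu$, such that for all
$z,\zeta\in H$,
$$
h(z)/h(\zeta)=e^{L}\quad\mbox{with}\quad|L|\le N\,|\log z-\log\zeta|.
$$
\end{Lem}

\pf From $zK_\nu'=\nu K_\nu-zK_{\nu+1}$ we get
$$
\frac{zh'(z)}{h(z)}=\nu+z\Big(1-\frac{K_{\nu+1}(z)}{K_\nu(z)}\Big).
$$
This function is continuous on $H$, bounded near $\infty$ by (\ref{Kinf}), and
bounded near $0$ by (\ref{Kzero}). Hence $\omega\mapsto h(e^\omega)$ has a
bounded logarithmic derivative on the strip $|\Im\omega|\le\pi/2$. Integrate it
along the segment from $\log\zeta$ to $\log z$. \eop

\begin{Lem}\label{inv}
For all $x>1$, $t>0$ and $v\ge0$,
\begin{equation}\label{I}
q(x,t)=\frac{x^{-\nu}}{2\pi}\int_{-\infty}^\infty
z\,e^{tz^2/2}\,\frac{K_\nu(xz)}{K_\nu(z)}\,du,\qquad\mbox{where } z=v+iu.
\end{equation}
\end{Lem}

\pf Fix $x$ and $t$, and let $U(z)=x^{-\nu}K_\nu(xz)/K_\nu(z)$. By Lemma
\ref{lip},
\begin{equation}\label{Ub}
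|U(z)|\le x^{N}e^{-(x-1)\Re z}\qquad(z\in H).
\end{equation}
By analyticity and continuity, (\ref{LT}) extends to all $\lambda\in H$. On the
imaginary axis $\Re\sqrt{2\lambda}=\sqrt{|\lambda|}$, so $U(\sqrt{2\lambda})$ is
integrable there. By Fourier inversion $\sigma_a$ has the continuous density
$$
q(x,t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{t\lambda}U(\sqrt{2\lambda})\,d\lambda
=\frac1{2\pi i}\int_{\cal C} z\,e^{tz^2/2}U(z)\,dz,
$$
where ${\cal C}$ consists of the rays $\arg z=\pm\pi/4$ and is oriented upward.

The last integrand is holomorphic on $H$ and tends to $0$ at the origin. On the
arcs $|z|=R$, $\pi/4\le|\arg z|\le\pi/2$ we have $\Re z^2\le0$, and either
$\Re z\ge R/2$ or $\Re z^2\le-R^2/2$. By (\ref{Ub}) the integrand is therefore
exponentially small in $R$ on these arcs, and Cauchy's theorem lets us replace
${\cal C}$ by the imaginary axis. In the strip $0\le\Re z\le v$ the integrand is
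$O(|z|e^{-t(\Im z)^2/2})$, so the axis may in turn be moved to $\Re z=v$. \eop

\section{Proof of Theorem \ref{main}}

Let $Q(x,t)$ be $e^{-1/2t}$ times the principal term in (\ref{R1}) or (\ref{R2}),
with $a=1$. Both assertions of the theorem follow if $q\sim Q$ along every
sequence of points $(x,t)$ with $x>1$, $t>0$ and $x\vee t\to\infty$. By passing
to subsequences we may suppose that
$$x/\sqrt t\to\rho\in[0,\infty].$$
If $\rho=\infty$, then necessarily $x\to\infty$. If $\rho<\infty$, then
necessarily $t\to\infty$.

\vskip3mm\noindent
{\bf 3.1.~The case $\rho=\infty$.}
\vskip1mm

In (\ref{I}) take $v=(x-1)/t$, and put $r=(x-1)/\sqrt t$, so that $r\to\infty$.
Substitute $u=w/\sqrt t$. Then $z=v(1+iw/r)$ and
$$
e^{tz^2/2}\,\frac{K_\nu(xz)}{K_\nu(z)}
=e^{tz^2/2-(x-1)z}\,\frac{h(xz)}{h(z)}
=e^{-(r^2+w^2)/2}\,\frac{h(xz)}{h(z)}.
$$
Hence
\begin{equation}\label{Gauss}
q(x,t)=\frac{v\,e^{-r^2/2}}{x^\nu\sqrt{2\pi t}}\,\frac{h(xv)}{h(v)}
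\int_{-\infty}^\infty
\bigg[\frac zv\cdot\frac{h(xz)}{h(xv)}\cdot\frac{h(v)}{h(z)}\bigg]
\frac{e^{-w^2/2}}{\sqrt{2\pi}}\,dw.
\end{equation}
Since $|\log(1+iw/r)|\le|w|/r$, Lemma \ref{lip} shows that the bracket equals
$e^{L}$ with $|L|\le(2N+1)|w|/r$. It thus tends to 1, and its modulus is at most
$e^{(2N+1)|w|}$ once $r\ge1$. By dominated convergence the integral tends to 1.

It remains to simplify the factor in front. As $xv\ge r^2\to\infty$,
(\ref{Kinf}) gives $h(xv)\sim\sqrt{\pi/2xv}$. As $x\to\infty$, we have
$v\sim x/t$, and so $h(v)\sim e^{x/t}K_\nu(x/t)$ by Lemma \ref{lip}. Finally
$r^2/2+x/t=(x^2+1)/2t$. Therefore
$$
q(x,t)\sim\frac{e^{-(x^2+1)/2t}}{2t\,x^\nu K_\nu(x/t)}
=e^{-1/2t}\Lambda_\nu(x/t)\,p_t(x).
$$
This proves $q\sim Q$, because $x>\sqrt t$ eventually, and $x^{-2\nu}\to0$ if
$\nu>0$.

\vskip3mm\noindent
{\bf 3.2.~The case $\rho<\infty$.}
\vskip1mm

Let $J_\nu$ and $Y_\nu$ be the Bessel functions of the first and second kinds,
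and for $u>0$ put
$$
\varphi_u(x)=\frac\pi2\,x^{-\nu}\big[J_\nu(u)Y_\nu(ux)-Y_\nu(u)J_\nu(ux)\big].
$$
The identity $K_\nu(iu)=-\frac{\pi i}2e^{-i\pi\nu/2}[J_\nu(u)-iY_\nu(u)]$ gives
$$
x^{-\nu}\,\Im\frac{K_\nu(ixu)}{K_\nu(iu)}
=-\frac\pi2\,\frac{\varphi_u(x)}{|K_\nu(iu)|^2}
=-\frac\pi2\,\frac{\varphi_u(x)}{|h(iu)|^2}.
$$
Take $v=0$ in (\ref{I}). The values of the integrand at $u$ and $-u$ are complex
conjugates, and adding them we obtain
\begin{equation}\label{Weber}
q(x,t)=\frac12\int_0^\infty\frac{\varphi_u(x)}{|h(iu)|^2}\,e^{-tu^2/2}\,u\,du.
\end{equation}
We compare $\varphi_u$ with the scale function $s(x)=\int_1^xy^{-2\nu-1}dy$,
which equals $(1-x^{-2\nu})/2\nu$ if $\nu>0$ and $\log x$ if $\nu=0$. Put
$$
\psi_u(x)=\frac{\varphi_u(x)}{s(x)},\qquad
j(y)=\Gamma(\nu+1)\Big(\frac2y\Big)^{\nu}J_\nu(y)
=\sum_{n=0}^\infty\frac{\Gamma(\nu+1)\,(-y^2/4)^n}{n!\,\Gamma(n+\nu+1)}.
$$

\begin{Lem}\label{psi}
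For all $u>0$ and $x>1$ we have $|\psi_u(x)|\le1$. If $u\to0$ and
$ux\to y\in[0,\infty)$, then $\psi_u(x)\to j(y)$.
\end{Lem}

\pf By Bessel's equation and the Wronskian relation
$J_\nu(u)Y_\nu'(u)-Y_\nu(u)J_\nu'(u)=2/\pi u$, the function $\varphi_u$ solves
$$
f''+\frac{2\nu+1}xf'+u^2f=0,\qquad f(1)=0,\quad f'(1)=1,
$$
while $s$ solves the same problem with $u=0$. In particular
$\varphi_u''(1)=s''(1)$. Both functions are analytic at $1$, so $\psi=\psi_u$
extends analytically to $x=1$ with $\psi(1)=1$ and $\psi'(1)=0$. For $x>1$ it
satisfies
$$
\psi''+b\,\psi'+u^2\psi=0,\qquad\mbox{where}\quad
b=\frac{2s'}{s}+\frac{2\nu+1}x>0.
$$
Hence $(u^2\psi^2+\psi'^{\,2})'=-2b\,\psi'^{\,2}\le0$, so that
$u^2\psi^2+\psi'^{\,2}\le u^2$. This gives $|\psi|\le1$. It also gives
$|\psi'|\le u$, whence $|\psi(x)-1|\le ux$, which proves the second assertion for
$y=0$.

If $y>0$, then $x\to\infty$ and $x^\nu s(x)\to\infty$, so the bounded term
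$J_\nu(u)Y_\nu(ux)$ contributes $o(1)$ to $\psi_u(x)$. In the other term
$J_\nu(ux)\to J_\nu(y)$. Moreover $-\frac\pi2Y_\nu(u)\sim K_\nu(u)$ as
$u\downarrow0$, and (\ref{Kzero}) gives
$$
\frac{K_\nu(u)}{x^\nu s(x)}\longrightarrow\Gamma(\nu+1)\Big(\frac2y\Big)^\nu
$$
(for $\nu=0$ this says that $\log(1/u)\sim\log x$). Thus $\psi_u(x)\to j(y)$.
\eop

Now put $\e=1/\sqrt t$, so that $\e\to0$ and $\e x\to\rho$. Substituting $u=\e w$
in (\ref{Weber}) we get
\begin{equation}\label{scaled}
q(x,t)=\frac{s(x)}{2t\,h(\e)^2}\int_0^\infty\psi_{\e w}(x)\,
\bigg|\frac{h(\e)}{h(i\e w)}\bigg|^2e^{-w^2/2}\,w\,dw.
\end{equation}
For each $w>0$ we have $\psi_{\e w}(x)\to j(\rho w)$ by Lemma \ref{psi}, and
$|h(\e)/h(i\e w)|\to w^\nu$ by (\ref{Kzero}). For domination we have
$|\psi_{\e w}(x)|\le1$ and
$$
\bigg|\frac{h(\e)}{h(i\e w)}\bigg|\le e^{N\pi/2}\,\frac{h(\e)}{h(\e w)}
\le e^{N\pi/2}(1\vee w)^N,
$$
by Lemma \ref{lip} and, for $w\le1$, the monotonicity of $h$. The integral in
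(\ref{scaled}) therefore tends to
$$
\int_0^\infty j(\rho w)\,e^{-w^2/2}\,w^{2\nu+1}dw=2^\nu\Gamma(\nu+1)\,e^{-\rho^2/2}.
$$
This is Weber's integral. It follows by integrating the series for $j$ term by
term, using $\int_0^\infty e^{-w^2/2}w^{2n+2\nu+1}dw=2^{n+\nu}\Gamma(n+\nu+1)$;
the resulting series converges absolutely. Since $h(\e)\sim K_\nu(\e)$ and
$x^2/t\to\rho^2$, we conclude that for every $\nu\ge0$,
\begin{equation}\label{near}
q(x,t)\sim\frac{2^{\nu-1}\Gamma(\nu+1)\,s(x)}{t\,K_\nu(1/\sqrt t\,)^2}\,e^{-x^2/2t}.
\end{equation}

We finish by inserting (\ref{Kzero}), noting that $x/t\to0$ and
$e^{-1/2t}\to1$. If $\nu>0$, then (\ref{near}) becomes
$$
q(x,t)\sim\frac{1-x^{-2\nu}}{2^\nu\Gamma(\nu)\,t^{\nu+1}}\,e^{-x^2/2t}
=\frac{2\pi^{\nu+1}}{\Gamma(\nu)}\,p_t(x)\,(1-x^{-2\nu}),
$$
and $q\sim Q$ because $\Lambda_\nu(x/t)\to2\pi^{\nu+1}/\Gamma(\nu)$. If $\nu=0$,
then (\ref{near}) becomes
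$$
q(x,t)\sim\frac{2\log x}{t(\log t)^2}\,e^{-x^2/2t}
=\frac{4\pi\log x}{(\log t)^2}\,p_t(x).
$$
This is $q\sim Q$ along those points of the sequence with $x\le\sqrt t$. Along
those with $x>\sqrt t$, the boundedness of $x/\sqrt t$ gives
$\log x\sim\frac12\log t\sim K_0(x/t)$, so that
$$
\frac{4\pi\log x}{(\log t)^2}\sim\frac{\pi}{K_0(x/t)}=\Lambda_0(x/t),
$$
and again $q\sim Q$. Theorem \ref{main} is proved. \eop

\end{document}
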